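\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pp}{\mathfrak{P}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\units}{\mathcal{O}_{L,S}^\times}
\newcommand{\class}{\mathrm{Cl}}
\newcommand{\gal}[1]{\mathrm{Gal}(#1)}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inorm}{\mathrm{Nm}}
\newcommand{\rc}[1]{\overline{#1}}
\newcommand{\ic}[1]{\langle #1 \rangle}
\newcommand{\calV}{\mathcal{V}}
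\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}

\begin{document}

\title[Connecting homomorphisms via ideles]{The connecting homomorphisms of a Tate sequence, via ideles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tate sequence of Ritter and Weiss gives a map from $H^{-1}$ of the $S$-class-group to $H^1$ of the $S$-units. Buckingham found a formula for this map when $S$ contains the ramified places and a place with full decomposition group. We prove the formula in a few lines from the diagram that defines the map. The proof needs neither assumption on $S$, and it extends to every degree. We also give short proofs of Buckingham's formula in degree $-2$ and of his description of the kernel of the norm on $S$-class-groups.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $L/K$ be a Galois extension of number fields with group $G$, and let $S$ be a finite set of places of $K$ that includes the infinite ones. For sufficiently large $S$, Tate \cite{tate} identified the cohomology of the $S$-unit group $\units$, up to a shift by $2$, with that of the module $X$ of degree-zero divisors of $L$ supported above $S$. Ritter and Weiss \cite{rw} extended the theory to all $S$ by constructing an exact sequence
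\begin{equation} \label{tate sequence}
0 \ra \units \ra A \ra B \ra \nabla \ra 0
\end{equation}
in which $A$ and $B$ are cohomologically trivial and $\nabla$ contains the $S$-class-group $\class_S(L)$. If the ramified places lie in $S$, the quotient is $X$:
\begin{equation} \label{nabla extension}
0 \ra \class_S(L) \ra \nabla \ra X \ra 0 .
\end{equation}
For unramified extensions, Ozaki \cite[Prop.~1]{ozaki} derives the resulting isomorphisms in cohomology directly. Recent uses of the construction include those of Gambheera--Popescu \cite{gp} in Iwasawa theory and of Kataoka--Ozaki \cite{ko} on the Galois structure of units.

The inclusion of $\class_S(L)$ in $\nabla$, followed by the two connecting homomorphisms of (\ref{tate sequence}), defines maps
\[ \psi^i : H^i(G,\class_S(L)) \ra H^{i+2}(G,\units) .\]
The main theorem of Buckingham's article \cite[Theorem~7.2]{buck} evaluates $\psi^{-1}$: if the product of the conjugates of an ideal $\fraka$ is generated by $a \in L^\times$, then the class of $\fraka$ goes to that of the cocycle $\tau \mapsto \tau(a)/a$. It is assumed there that $S$ contains the ramified places and a finite place $\p_0$ with decomposition group $G$, and the removal of the second assumption is left for future work.

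Buckingham's proof is the only one that we know of. It begins by using $\p_0$ to arrange that the auxiliary primes of the Ritter--Weiss construction split completely, and it takes $\fraka$ to be supported above these primes. The snake map of the construction is evaluated on them through Frobenius elements in the Hilbert $S$-class field. Explicit models of the local and global extension modules are then used to build an element of $A$, whose components are checked at three kinds of places.

We show that all of these steps can be dropped. Represent $\fraka$ by any idele $x$. The quotient of $a$ by the norm of $x$ is an $S$-idele, and it has the same coboundary as $a$ because the norm is $G$-invariant. This quotient is exactly the correction term needed to compute $\psi^{-1}$. The resulting proof, that of Theorem \ref{main}, uses only the diagram by which $\psi^{-1}$ is defined, and so it holds for every $S$. We keep from \cite[Section~7]{buck} the plan of writing $\psi^{-1}$ as a composite of two connecting homomorphisms and lifting a norm to $A$. The chase itself is of the standard kind used to compare iterated connecting homomorphisms, as in \cite[Ch.~III, Section~4]{ce}.

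Sections \ref{notation}, \ref{group coh} and \ref{snake} recall the definitions. Section \ref{X Cl map} treats the other map computed in \cite{buck}. The main theorem is proved in Section \ref{Cl U map}, which is independent of Section \ref{X Cl map}, and Section \ref{cors} draws the consequences for the norm map.

\section{Notation and assumptions} \label{notation}

We write $N = \sum_{\sigma \in G} \sigma$, and $\Delta G$ for the augmentation ideal of $\Z[G]$. In a multiplicative module, $x^N$ means $\prod_{\sigma \in G} \sigma(x)$. The set of places of $L$ above $S$ is $S_L$, the ring of $S_L$-integers is $\oh_{L,S}$, and $X$ consists of the $\Z$-linear combinations of elements of $S_L$ whose coefficients sum to zero.

Let $J_L$ be the idele group of $L$, and denote the class of $x \in J_L$ in $C_L = J_L/L^\times$ by $\ic{x}$. An idele $x$ determines a fractional ideal
\[ (x) = \prod_{\pp \notin S_L} (\pp \oh_{L,S})^{\mathrm{ord}_\pp(x_\pp)} .\]
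The homomorphism $x \mapsto (x)$ is $G$-equivariant, and maps $J_L$ onto the group $I_S$ of fractional ideals of $\oh_{L,S}$. Its kernel is the group $J_S$ of $S$-ideles. Hence the natural map $J_S \ra C_L$ has kernel $\units$, and $x \mapsto (x)$ identifies its cokernel with $\class_S(L)$.

\subsection{Assumptions on $S$}

In Section \ref{X Cl map} and in Corollary \ref{kernel of norm}, $S$ contains the ramified places. A place with full decomposition group is needed only in Lemma \ref{gens} and Corollary \ref{kernel of norm}. Everywhere else, $S$ is any finite set containing the infinite places.

\section{Group cohomology} \label{group coh}

All cohomology groups are Tate groups, and a bar denotes a cohomology class. Let $0 \ra M' \ra M \ra M'' \ra 0$ be an exact sequence of $\Z[G]$-modules, and let $m \in M$ be a lift of $z \in M''$. With the conventions of \cite[Section~3]{buck}, the connecting homomorphisms act on representatives as follows.
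\begin{itemize}
\item Degree $-2$: if $\tau \in G$ fixes $z$, then $[\tau] \otimes z$ is a $1$-cycle in the bar complex, and it is sent to $(\tau - 1)m$.
\item Degree $-1$: if $Nz = 0$, then $z$ is sent to $Nm$.
\item Degree $0$: if $G$ fixes $z$, then $z$ is sent to the cocycle $\tau \mapsto \tau m - m$.
\end{itemize}

\section{The snake map and the Tate sequence} \label{snake}

\subsection{The snake map}

The construction of (\ref{tate sequence}) in \cite[Theorem~1 and Section~4]{rw} starts from a commutative diagram of $\Z[G]$-modules
\begin{equation} \label{diagram}
\xymatrix{
0 \ar[r] & J_S \ar[r]^{j} \ar[d] & V \ar[r]^{\pi} \ar[d]^{\theta} & W \ar[r] \ar[d] & 0 \\
0 \ar[r] & C_L \ar[r] & \calV \ar[r] & \Delta G \ar[r] & 0
}
\end{equation}
with exact rows, in which the left vertical map is the natural one and $\theta$ is surjective. The modules $V$ and $W$ depend on an auxiliary set of places $S' \supseteq S$, which we omit from the notation. We regard $C_L$ as a submodule of $\calV$.

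Put $A = \Ker(\theta)$ and $R = \Ker(W \ra \Delta G)$. The snake lemma gives an exact sequence
\[ 0 \ra \units \stackrel{j}{\ra} A \stackrel{\pi}{\ra} R \stackrel{s}{\ra} \class_S(L) \ra 0 .\]
By the definition of the snake map $s$, if $m \in V$ and $x \in J_L$ satisfy $\theta(m) = \ic{x}$, then $\pi(m) \in R$ and
\begin{equation} \label{def s}
s(\pi(m)) = \textrm{the ideal class of } (x) .
\end{equation}

\subsection{The maps $\psi^i$}

Let $\delta_1$ and $\delta_2$ be the connecting homomorphisms of
\begin{gather}
0 \ra \Ker(s) \ra R \ra \class_S(L) \ra 0 , \label{first} \\
0 \ra \units \ra A \ra \Ker(s) \ra 0 \label{second}
\end{gather}
respectively. Ritter and Weiss embed $R$ in $B$ and define $\nabla$ as the push-out along $s$. Thus $\nabla = B/\Ker(s)$, which contains $R/\Ker(s) = \class_S(L)$, and (\ref{tate sequence}) is the splice of (\ref{second}) with $0 \ra \Ker(s) \ra B \ra \nabla \ra 0$. Since (\ref{first}) maps to this last sequence by the inclusions, naturality gives
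\begin{equation} \label{factor}
\psi^i = \delta_2 \circ \delta_1 .
\end{equation}

\section{The map $H^{-2}(G,X) \ra H^{-1}(G,\class_S(L))$} \label{X Cl map}

In this section $S$ contains the ramified places. Let $L_S$ be the maximal unramified abelian extension of $L$ in which $S_L$ splits completely, put $G^S = \gal{L_S/K}$, and identify $\gal{L_S/L}$ with $\class_S(L)$ by the Artin map. For each $\p \in S$, fix a place of $L_S$ above $\p$. Let $\p(L)$ be the place of $L$ below it, and $G_\p$ the decomposition group of $\p(L)$. The decomposition group in $G^S$ of the fixed place restricts isomorphically onto $G_\p$, and the inverse gives a map $\iota_\p : G_\p \ra G^S$.

We need two facts from \cite{rw}, with the choices in the construction made as in \cite[Section~5]{rw}. They are also the starting point in \cite{buck}.
\begin{itemize}
\item[(a)] \cite[Section~4]{rw} Both $W$ and $B$ are submodules of the free module $\bigoplus_{\p \in S'} \Z[G] e_\p$, and $R \ra B$ is the inclusion. For $\p,\p' \in S$, the element $e_\p - e_{\p'}$ lies in $B$, and its image in $B/R = X$ is $\p(L) - \p'(L)$.
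\item[(b)] \cite[Theorem~5]{rw} The map $\sigma \mapsto \sigma - 1$ embeds $\gal{L_S/L}$ in
\[ \calH = \Delta G^S \big/ \big(\Ker(\Delta G^S \ra \Delta G) \cdot \Delta G^S\big) ,\]
and $s$ is the restriction of a homomorphism $W \ra \calH$ that takes $(\tau - 1)e_\p$ to $\iota_\p(\tau) - 1$ whenever $\p \in S$ and $\tau \in G_\p$.
\end{itemize}

\begin{definition}
For $\p,\p' \in S$ and $\tau \in G_\p \cap G_{\p'}$, put
\[ \frakc_{\p,\p'}(\tau) = \iota_{\p'}(\tau)^{-1} \iota_\p(\tau) \in \class_S(L) .\]
\end{definition}

The case $G_{\p'} = G$ of the next result is \cite[Prop.~6.3]{buck}. It is obtained there by finding a cocycle for the extension (\ref{nabla extension}) and computing a cup-product.

\begin{prop} \label{conn}
For $\p,\p' \in S$ and $\tau \in G_\p \cap G_{\p'}$, the connecting homomorphism of (\ref{nabla extension}) takes $\rc{[\tau] \otimes (\p(L) - \p'(L))}$ to $\rc{\frakc_{\p,\p'}(\tau)}$.
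\end{prop}

\begin{proof}
By (a), the image is represented by $s((\tau - 1)(e_\p - e_{\p'}))$. Put $g = \iota_\p(\tau)$ and $h = \iota_{\p'}(\tau)$. By (b), this representative is given in $\calH$ by
\[ g - h = (gh^{-1} - 1) + (gh^{-1} - 1)(h - 1) .\]
The last term vanishes in $\calH$, so the representative is
\[ gh^{-1} = h(h^{-1}g)h^{-1} = \tau \frakc_{\p,\p'}(\tau) .\]
Since $G$ acts trivially on $H^{-1}(G,\class_S(L))$, the result follows.
\end{proof}

Under the assumptions of \cite{buck}, this determines the whole map:

\begin{lemma} \label{gens}
Suppose that $G_{\p_0} = G$ for some $\p_0 \in S$. Then $H^{-1}(G,X) = 0$, and the classes $\rc{[\tau] \otimes (\p(L) - \p_0(L))}$, for $\p \in S \smallsetminus \{\p_0\}$ and $\tau \in G_\p$, generate $H^{-2}(G,X)$.
\end{lemma}

\begin{proof}
The elements $\pp - \p_0(L)$, for $\pp \in S_L \smallsetminus \{\p_0(L)\}$, form a $\Z$-basis of $X$ that is permuted by $G$. Hence $X \simeq \bigoplus_{\p \neq \p_0} \Z[G/G_\p]$. Now apply Shapiro's Lemma, noting that $H^{-1}(G_\p,\Z) = 0$ and that the cycles $[\tau] \otimes 1$ generate $H^{-2}(G_\p,\Z)$.
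\end{proof}

\section{The map $H^{-1}(G,\class_S(L)) \ra H^1(G,\units)$} \label{Cl U map}

\subsection{The formula}

Every element of $H^{-1}(G,\class_S(L))$ is represented by an ideal class killed by $N$, so the following theorem describes $\psi^{-1}$ completely. It contains \cite[Theorem~7.2]{buck}.

\begin{theorem} \label{main}
Let $S$ be any finite set of places of $K$ containing the infinite ones. Let $\frakc \in \class_S(L)$ be the class of a fractional ideal $\fraka$, and suppose that $\fraka^N = a \oh_{L,S}$ with $a \in L^\times$. Then $\psi^{-1}(\rc{\frakc})$ is the class of the $1$-cocycle $\tau \mapsto \tau(a)/a$.
\end{theorem}

\begin{proof}
Choose $x \in J_L$ with $(x) = \fraka$, and $m \in V$ with $\theta(m) = \ic{x}$. By (\ref{def s}), $\pi(m)$ is a lift of $\frakc$ to $R$, so $N\pi(m)$ represents $\delta_1(\rc{\frakc})$.

The ideles $a$ and $x^N$ have the same ideal, so $a/x^N \in J_S$, and we may put
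\[ v = Nm + j(a/x^N) .\]
Then $\pi(v) = N\pi(m)$, and $\theta(v) = \ic{x^N}\ic{a/x^N} = \ic{a}$ is trivial. Thus $v$ is a lift of $N\pi(m)$ to $A$. By (\ref{factor}), $\psi^{-1}(\rc{\frakc})$ is represented by $\tau \mapsto \tau v - v$. Since $Nm$ and $x^N$ are fixed by $G$, we have $\tau v - v = j(\tau(a)/a)$.
\end{proof}

\begin{remark}
The existence of $m$ for every $x$ is equivalent to the surjectivity of $s$, which is already required in order to define $\delta_1$. Nothing about $V$, $W$ or $\calV$ has been used beyond (\ref{diagram}). In particular, $\psi^{-1}$ is independent of $S'$ and $\theta$.

In the setting of \cite{buck}, one may take $x$ to be a product of powers of uniformizers at the auxiliary primes, and $m$ its evident lift. Written out place by place, $v$ is then the element of \cite[Lemma~7.1]{buck}.
\end{remark}

\subsection{Other degrees}

The same proof works in every degree if $N$ is replaced by the coboundary operator. Let $P_S \subseteq I_S$ be the group of principal ideals, and let $\partial_1$ and $\partial_2$ be the connecting homomorphisms of
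\[ 0 \ra P_S \ra I_S \ra \class_S(L) \ra 0 \quad \textrm{and} \quad 0 \ra \units \ra L^\times \ra P_S \ra 0 .\]

\begin{prop} \label{all degrees}
For every $i \in \Z$, we have $\psi^i = \partial_2 \circ \partial_1$.
\end{prop}

\begin{proof}
Compute cohomology with the cochains $\Hom_{\Z[G]}(F_i,-)$ of a complete free resolution $F$, and write $d$ for the coboundary. Cochains lift along surjections. Given an $i$-cocycle $\frakc$ with values in $\class_S(L)$, we may therefore lift it to a cochain $x$ in $J_L$, and choose a cochain $m$ in $V$ with $\theta(m) = \ic{x}$. As $(dx)$ has values in $P_S$, we may also choose a cochain $a$ in $L^\times$ with $(a) = (dx)$. Then $da$ represents $\partial_2 \partial_1(\rc{\frakc})$, and by (\ref{def s}), $d\pi(m)$ represents $\delta_1(\rc{\frakc})$.

The cochain $v = dm + j(a/dx)$ satisfies $\pi(v) = d\pi(m)$, and $\theta(v) = \ic{a}$ is trivial. Hence $\delta_2\delta_1(\rc{\frakc})$ is represented by $dv$, which equals $j(da)$ because $d^2 = 0$.
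\end{proof}

\section{Corollaries} \label{cors}

The norm of ideals gives a map $\inorm : \class_S(L) \ra \class_S(K)$. It kills $\Delta G \cdot \class_S(L)$, and so induces $\rc{\inorm} : H^{-1}(G,\class_S(L)) \ra \class_S(K)$. The first corollary extends \cite[Cors.~8.1 and 8.2]{buck} to all $S$. Its proof is the classical argument relating $H^1$ of the units to invariant principal ideals, as in Iwasawa \cite{iwasawa}.

\begin{cor} \label{same kernel}
In the notation of Theorem \ref{main},
\[ \psi^{-1}(\rc{\frakc}) = 0 \iff a \in K^\times \cdot \units \iff \inorm(\frakc) = 0 .\]
\end{cor}

\begin{proof}
The cocycle $\tau \mapsto \tau(a)/a$ is the coboundary of $u \in \units$ exactly when $a/u \in K^\times$. Next, $a \oh_{L,S} = \fraka^N = \inorm(\fraka) \oh_{L,S}$, and extension of ideals is injective. So for $b \in K^\times$, we have $a/b \in \units$ exactly when $\inorm(\fraka) = b \oh_{K,S}$.
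\end{proof}

Together with Section \ref{X Cl map}, this recovers \cite[Prop.~6.5 and Cors.~8.3, 8.5, 8.8]{buck}. The existence of an embedding as in (ii) goes back at least to Rim \cite[Cor.~2]{rim}. See \cite[Section~8]{buck} for the relation of (iii) to earlier work on knots and genus fields.

\begin{cor} \label{kernel of norm}
Suppose that $S$ contains the ramified places and a place $\p_0$ with $G_{\p_0} = G$. Let $\calC \subseteq \class_S(L)$ be the subgroup generated by the $\frakc_{\p,\p_0}(\tau)$, for $\p \in S \smallsetminus \{\p_0\}$ and $\tau \in G_\p$, and let $\rc{\calC}$ be its image in $H^{-1}(G,\class_S(L))$. Then:
\begin{itemize}
\item[(i)] $\psi^{-1}$ is surjective, and $\Ker(\psi^{-1}) = \Ker(\rc{\inorm}) = \rc{\calC}$;
\item[(ii)] $H^1(G,\units)$ embeds in $\class_S(K)$;
\item[(iii)] $\inorm$ is surjective, with kernel $\Delta G \cdot \class_S(L) + \calC$.
\end{itemize}
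\end{cor}

\begin{proof}
Since $A$ and $B$ are cohomologically trivial, (\ref{tate sequence}) and (\ref{nabla extension}) give an exact sequence
\[ H^{-2}(G,X) \ra H^{-1}(G,\class_S(L)) \stackrel{\psi^{-1}}{\longrightarrow} H^1(G,\units) \ra H^{-1}(G,X) .\]
Part (i) now follows from Proposition \ref{conn}, Lemma \ref{gens} and Corollary \ref{same kernel}. It identifies $H^1(G,\units)$ with the image of $\rc{\inorm}$, which gives (ii).

A class killed by $\inorm$ is killed by $N$. Hence $\Ker(\inorm)$ is the full preimage of $\Ker(\rc{\inorm}) = \rc{\calC}$, namely $\Delta G \cdot \class_S(L) + \calC$. Finally, class field theory identifies the cokernel of $\inorm$ with $\gal{K'/K}$, where $K'/K$ is the maximal unramified abelian subextension of $L/K$ in which $S$ splits completely. The decomposition group of $\p_0$ in $K'/K$ is both trivial and the whole group, so $K' = K$.
\end{proof}

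\end{document}
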